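# Full discretization of the Calderón problem: Lipschitz domains, arbitrary electrodes and convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felisi and Rondi proved that a fully discrete, total variation regularized scheme for the Calderón problem converges on polyhedral domains. They left open curved domains, general electrodes and convergence rates. We prove convergence on every Lipschitz domain, for arbitrarily shaped electrodes on any part of the boundary, under weaker conditions on the parameters. We prove a logarithmic rate for every scalar BV conductivity in the plane. In every dimension, we prove a logarithmic rate for two-phase conductivities with known phase values, even when the minimization runs over anisotropic tensors. For $C^1$ inclusions the rate is $|\log\varepsilon|^{-b}$ for every $b<1$, and no method has a worst-case exponent larger than $1$.

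## 1. Known results and what is new

The best previous result for the fully discrete problem is, to my knowledge, the main theorem of Felisi and Rondi [FR, Theorem 5.1], which builds on [R1, R2]. It assumes that:

- the domain is polyhedral;
- the electrodes have size $\delta$ and comparable areas, and cover the whole boundary with density bounded below;
- the contact impedances are bounded above and below.

Let $\varepsilon$ be the noise per entry of the resistance matrix, $a\asymp\varepsilon^\gamma$ the regularization parameter, $h\lesssim\varepsilon^{a_1}$ the mesh size, and $\delta\asymp\varepsilon^{a_2}$. They prove that the discrete minimizers approach the set of solutions of least total variation, provided

$$\gamma<a_2,\qquad \gamma+2(N-1)a_2<2,\qquad \gamma<2\alpha_1a_1,\qquad \gamma<\kappa/2. \tag{1.1}$$

Here $\kappa=1-2/Q$, where $Q$ is the Meyers exponent in (2.1) below, and their exponent $\alpha_1$ satisfies $\alpha_1<\kappa^2/8$. No rate is obtained. Their Section 6 lists three open problems: curved domains, electrodes that are not unions of mesh faces, and quantitative convergence estimates.

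Related results are the following.

- Gehre, Jin and Lu [GJL] treat smooth convex domains, with the electrodes and the regularization parameter fixed.
- Di Donato and Rondi [DR] prove a convergence theorem of the same type for inverse scattering.
- For the continuum problem, logarithmic stability is known for rough planar conductivities [CFR, FP]. It is also known between two $C^{1,\alpha}$ inclusions, with an unspecified exponent [AD]. A logarithm is unavoidable [Ma, DCR].
- For $N\ge3$, uniqueness fails for bounded measurable scalar conductivities, according to the recent preprints [O, CJLT].

This paper proves the following.

1. **Convergence (Theorem 1).** All conclusions of [FR, Theorem 5.1] hold on any Lipschitz domain, with unfitted meshes and partial boundary data. The electrodes may have any shapes and relative areas, and their density may tend to zero. In the setting of [FR], condition (1.1) is relaxed to
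$$\gamma<2(1+\kappa)a_2,\qquad \gamma+2(N-1)a_2<2,\qquad \gamma<2\kappa a_1. \tag{1.2}$$
2. **Rates (Theorem 2).** The discrete minimizers converge at a logarithmic rate for all scalar BV conductivities when $N=2$, and for two-phase conductivities when $N\ge2$. The planar case uses [FP].
3. **Stability (Theorem 3).** The two-phase rate rests on a new estimate. It allows Lipschitz inclusions, and the competitor is any measurable tensor obeying the same bounds.
4. **Optimality (Theorem 4).** For $C^1$ inclusions the optimal logarithmic exponent is $1$, and the scheme reaches every smaller exponent.

Thus the first two open problems are settled, and the third is settled for the two classes in item 2. No rate is claimed for a general BV unknown that is anisotropic or has $N\ge3$.

## 2. Setting and results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be a Borel set of positive surface measure. We write $|E|$ for volume or surface measure. The space $L^2_*(\Gamma)$ consists of the mean-zero functions in $L^2(\partial\Omega)$ that vanish outside $\Gamma$.

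Fix $0<\lambda_0<\lambda_1$. Let $\mathcal K$ be either the set of symmetric matrices with $\lambda_0I\le A\le\lambda_1I$, or its subset of scalar matrices. Let $\mathcal M$ be the set of measurable maps $\Omega\to\mathcal K$, with the $L^1$ metric. As in [FR], $TV(A)$ is the operator norm of the matrix $(|DA_{ij}|(\Omega))_{ij}$. This norm is monotone in the nonnegative entries. The unknown is $A_0\in\mathcal M$, with $TV(A_0)<\infty$.

For $g\in L^2_*(\partial\Omega)$, let $u_g^A$ be the solution, with mean-zero trace, of

$$\int_\Omega A\nabla u\cdot\nabla v=\langle g,v\rangle:=\int_{\partial\Omega}gv\qquad(v\in H^1(\Omega)).$$

Put $\mathcal N(A)g=u^A_g|_{\partial\Omega}$. By Meyers' theorem ([Me, GM], see [FR, §2.5]) there is $Q\in(2,\frac{2N}{N-1}]$ such that

$$\|u_g^A\|_{W^{1,Q}(\Omega)}\le C\|g\|_{L^2}\qquad(A\in\mathcal M). \tag{2.1}$$

Fix such a $Q$ and set $\kappa=1-2/Q\le1/2$. Define

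$$\rho(A,A')=\sup\{|\langle(\mathcal N(A)-\mathcal N(A'))g,g\rangle|:\ g\in L^2_*(\Gamma),\ \|g\|=1\}.$$

Let $S=\{A\in\mathcal M:\rho(A,A_0)=0\}$, and let $\hat S$ be the set of minimizers of $TV$ on $S$.

**Electrodes.** These are disjoint Borel sets $e_1,\dots,e_M\subset\Gamma$ of positive measure and diameter at most $\delta\le1$. Their contact impedances satisfy $z_m\ge z>0$. With $\mathcal E=\bigcup_m e_m$, define the density

$$\vartheta=\inf_{x\in\Gamma}\delta^{1-N}|\mathcal E\cap B(x,\delta)|,$$

which we assume positive. Let $Y\subset L^2_*(\Gamma)$ consist of the functions that are constant on each electrode and zero elsewhere. Let $P$ be the orthogonal projection onto $Y$.

We use the complete electrode model [SCI]. After eliminating the electrode voltages, the potential $u$ generated by $g\in Y$ is the maximizer of

$$2\langle g,v\rangle-\int_\Omega A\nabla v\cdot\nabla v-Z(v),\qquad Z(v)=\sum_m\frac1{z_m}\min_{c\in\mathbb R}\int_{e_m}|v-c|^2. \tag{2.2}$$

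As in [FR], the measurement is $\mathcal R(A)g=Pu$. The operator $\mathcal R(A)$ is symmetric, and the maximum of (2.2) is $\langle\mathcal R(A)g,g\rangle$. The data are a linear map $\mathcal D:Y\to L^2(\partial\Omega)$ with $\|\mathcal D-\mathcal R(A_0)\|\le\nu$.

**The scheme.** Take a conforming simplicial mesh of size $h\le1$, with a fixed shape-regularity constant. Assume that its simplices cover $\Omega$ and that each of them meets $\Omega$. Let $\Omega_h$ be their union, $X_h$ the continuous piecewise affine functions, and $\Pi_h$ the nodal interpolant.

Let $\mathcal M_h$ be the set of continuous piecewise affine maps $\Omega_h\to\mathcal K$. Restriction to $\Omega$ identifies it with a subset of $\mathcal M$. Write $TV_h$ for the total variation over $\Omega_h$.

Let $\pi:\partial\Omega\to\Omega_h$ be any Borel map such that $x$ and $\pi(x)$ lie in a common simplex. For $A\in\mathcal M_h$ and $g\in Y$, find $u_h\in X_h/\mathbb R$ with

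$$\int_{\Omega_h}A\nabla u_h\cdot\nabla v=\langle g,v\circ\pi\rangle\qquad(v\in X_h),$$

and put $\mathcal R_h(A)g=P(u_h\circ\pi)$. If $\pi$ takes values in the vertices, the electrodes enter only through the areas they assign to each vertex. No cut-cell volume integrals and no contact impedances are needed.

We minimize

$$F(A)=a^{-1}\|\mathcal R_h(A)-\mathcal D\|^2+TV_h(A)$$

over $\mathcal M_h$, and set $F=+\infty$ on $\mathcal M\setminus\mathcal M_h$. A minimizer exists by compactness. The operator norm in $F$ may be replaced by any uniformly equivalent norm. Finally, put

$$\tau=\nu+h^\kappa+\frac{\delta^{1+\kappa}}z,\qquad \eta=\frac{\sqrt a}{\vartheta}+\sqrt{\frac\delta\vartheta}.$$

Constants $C,c>0$ never depend on the electrodes or on $h,\delta,\vartheta,z,a,\nu$.

**Theorem 1.**

(a) If $\tau^2\le a$, every minimizer $A^*$ of $F$ satisfies $TV(A^*)\le C$ and $\rho(A^*,A_0)\le C\eta$. The constant depends on $A_0$ only through a bound for $TV(A_0)$.

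(b) Consider a sequence of schemes $F_n$ with $\tau^2/a\to0$ and $\eta\to0$. Then $F_n$ $\Gamma$-converges in $\mathcal M$ to the functional equal to $TV$ on $S$ and to $+\infty$ elsewhere, and $\min F_n\to\min_S TV$. If $F_n(A_n)$ is bounded, then $(A_n)$ is precompact and $\operatorname{dist}(A_n,S)\to0$. If $F_n(A_n)-\min F_n\to0$, then $\operatorname{dist}(A_n,\hat S)\to0$.

To recover [FR], take $\Gamma=\partial\Omega$, a fitted mesh and $\pi=\mathrm{id}$. Their matrix norm is uniformly equivalent to ours, and $\nu\le CM\varepsilon\le C\delta^{1-N}\varepsilon$. Their extended electrodes partition $\partial\Omega$, have diameter at most $C\delta$, and have area at most $C|e_m|$. Hence $\vartheta\ge c$ once $\delta$ is multiplied by a fixed constant. So (1.2) implies the hypotheses of (b). It also gives $|\log\eta|\ge c|\log\varepsilon|$ for small $\varepsilon$.

Call $A_0$ **two-phase with inclusion $D$** if:

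- $D\Subset\Omega$ is a nonempty Lipschitz open set and $\mathbb R^N\setminus\overline D$ is connected;
- $A_0=\lambda_{\rm in}I$ in $D$ and $A_0=\lambda_{\rm out}I$ outside $D$, where $\{\lambda_{\rm in},\lambda_{\rm out}\}=\{\lambda_0,\lambda_1\}$.

Thus the two phase values serve as the bounds in the scheme. The set $D$ need not be connected.

**Theorem 2.** Let $\Gamma=\partial\Omega$, $\tau^2\le a$ and $\eta\le1/2$. Every minimizer of $F$ satisfies

$$\|A^*-A_0\|_{L^1(\Omega)}\le C|\log\eta|^{-b}$$

in each of the following cases.

(i) $N=2$ and $\mathcal K$ is scalar. Here $b=b(\lambda_0,\lambda_1)>0$, and $C$ depends on $A_0$ only through a bound for $TV(A_0)$.

(ii) $N\ge2$, $\mathcal K$ is scalar or anisotropic, and $A_0$ is two-phase. Here $b=b(D)>0$. If $\partial D$ is $C^1$, every $b\in(0,1)$ is allowed.

**Theorem 3.** Let $\Gamma=\partial\Omega$ and let $A_0$ be two-phase. There is $b>0$ such that every $A\in\mathcal M$ with $\rho:=\rho(A,A_0)\le1/2$ satisfies

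$$\|A-A_0\|_{L^1(\Omega)}\le C|\log\rho|^{-b}.$$

If $\partial D$ is $C^1$, every $b\in(0,1)$ is allowed. In particular $S=\{A_0\}$. Moreover, for every $s>0$ there are $C_s,c_s>0$ with

$$\int_{\Omega\cap\{\operatorname{dist}(\cdot,D)>s\}}|A-A_0|\le C_s\,\rho^{\,c_s}.$$

With Theorem 1(a), the last estimate shows that the scheme converges at an algebraic rate away from the inclusion.

For optimality, choose coordinates with $B(0,2r_0)\Subset\Omega$. For $0<\beta\le1/2$, let $\mathcal C_\beta$ be the set of two-phase conductivities with inclusions

$$\{r\omega:\ \omega\in\mathbb S^{N-1},\ 0\le r<r_0(1+\psi(\omega))\},\qquad\|\psi\|_{C^1}\le\beta.$$

**Theorem 4.** For every $b<1$ there is $\beta>0$ such that Theorem 2(ii) holds with exponent $b$ uniformly on $\mathcal C_\beta$. Conversely, for every $\beta$ there is $c>0$ such that, for every electrode system, every $\nu\in(0,1/2]$ and every reconstruction map $\Psi$,

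$$\sup\{\|\Psi(\mathcal D)-A_0\|_{L^1}:\ A_0\in\mathcal C_\beta,\ \|\mathcal D-\mathcal R(A_0)\|\le\nu\}\ge c|\log\nu|^{-1}.$$

The noise model of [FR] allows all perturbations of the resistance operator of norm at most $c\varepsilon$. In that model the lower bound is therefore $c|\log\varepsilon|^{-1}$.

## 3. Discretization estimates

Let $\varphi_r$ be a standard mollifier supported in $B(0,r)$. Let $U^t$ denote the closed $t$-neighbourhood of a set $U$.

The primal and dual variational principles give the classical monotonicity inequalities [KSS, I]. With $u=u_g^{A'}$,

$$\int_\Omega(A'-A)\nabla u\cdot\nabla u\le\langle(\mathcal N(A)-\mathcal N(A'))g,g\rangle\le\int_\Omega A'A^{-1}(A'-A)\nabla u\cdot\nabla u. \tag{3.1}$$

Apply the left inequality to $(A,A')$ and to $(A',A)$. Hölder's inequality and (2.1) then give

$$\rho(A,A')\le C\|A-A'\|_{L^1}^\kappa. \tag{3.2}$$

**Lemma 5 (electrodes).** For $A,A'\in\mathcal M$, with operator norms taken on $Y$,

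$$\|\mathcal R(A)-P\mathcal N(A)\|\le C\delta^{1+\kappa}/z, \tag{3.3}$$

$$\rho(A,A')\le C\vartheta^{-1}\|P(\mathcal N(A)-\mathcal N(A'))\|+C\sqrt{\delta/\vartheta}. \tag{3.4}$$

*Proof.* Let $q\ge2$. The trace theorem bounds the integral of $|v(x)-v(y)|^q|x-y|^{2-N-q}$ over $\partial\Omega\times\partial\Omega$ by $C\|\nabla v\|_{L^q(\Omega)}^q$. The boundary pairs with $|x-y|\le2\delta$ have measure at most $C\delta^{N-1}$. By Hölder's inequality,

$$\delta^{1-N}\iint_{|x-y|\le2\delta}|v(x)-v(y)|^2\le C\delta^{2-2/q}\|\nabla v\|_{L^q(\Omega)}^2. \tag{3.5}$$

Let $g\in Y$ and $u=u_g^A$. By (2.2),

$$0\le\langle(\mathcal N(A)-\mathcal R(A))g,g\rangle\le Z(u).$$

In the $m$-th term of $Z(u)$, take $c$ to be the mean of $u$ over $\partial\Omega\cap B(x_m,\delta)$, for some $x_m\in e_m$. This set has measure comparable to $\delta^{N-1}$. By Jensen's inequality and disjointness of the electrodes, $zZ(u)$ is at most $C$ times the left side of (3.5) with $v=u$. Taking $q=Q$ proves (3.3).

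For (3.4) we may assume $\delta\le\vartheta$, since $\rho\le C$. For $x\in\Gamma$ and $y\in\partial\Omega$ set

$$k(x,y)=\sum_m\frac{|e_m\cap B(x,\delta)|}{|\mathcal E\cap B(x,\delta)|}\,\frac{\mathbf 1_{e_m}(y)}{|e_m|}.$$

Then $\int k(x,y)\,dy=1$ and $0\le k\le\vartheta^{-1}\delta^{1-N}\mathbf 1_{|x-y|\le2\delta}$.

Given $g\in L^2_*(\Gamma)$ of norm one, put $g'(y)=\int_\Gamma k(x,y)g(x)\,dx$. Then $g'\in Y$, and $\|g'\|^2\le C/\vartheta$ by Schur's test. By Jensen's inequality and (3.5) with $q=2$,

$$|\langle g-g',v\rangle|^2\le\iint k(x,y)|v(x)-v(y)|^2\le C\frac\delta\vartheta\|\nabla v\|_{L^2}^2.$$

In particular $\|\nabla u^A_{g'}\|_{L^2}\le C$, and

$$|\langle\mathcal N(A)g,g\rangle-\langle\mathcal N(A)g',g'\rangle|=|\langle g-g',u^A_g+u^A_{g'}\rangle|\le C\sqrt{\delta/\vartheta}.$$

The same holds for $A'$, and (3.4) follows. ∎

The next lemma is a difference-quotient argument. Its gain over the corresponding argument in [FR, §4] comes from confining the cutoff error to a boundary strip as thin as the translation.

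**Lemma 6 (translations).** Let $U$ be a bounded Lipschitz domain, and let $A\in BV(U)$ be symmetric, bounded and uniformly elliptic. Let $u\in W^{1,q}(\mathbb R^N)$, $q>2$, solve $\operatorname{div}(A\nabla u)=0$ in $U$. For $|y|\le t\le2$,

$$\int_{U^t}|\nabla u(x+y)-\nabla u(x)|^2dx\le C\big(t(1+|DA|(U))\big)^{1-2/q}\|\nabla u\|_{L^q}^2.$$

*Proof.* Put $w=u(\cdot+y)-u$ and $A_y=A(\cdot+y)$. Choose a cutoff $0\le\chi\le1$ with $|\nabla\chi|\le1/t$, equal to $0$ where $\operatorname{dist}(\cdot,U^c)\le2t$ and to $1$ where this distance is at least $3t$. Near the support of $\chi$,

$$\operatorname{div}(A_y\nabla w)=-\operatorname{div}((A_y-A)\nabla u).$$

Testing with $\chi^2w$ gives

$$\int\chi^2|\nabla w|^2\le C\int\chi^2|A_y-A|^2|\nabla u|^2+C\int|\nabla\chi|^2w^2.$$

Since $\int_{\operatorname{supp}\chi}|A_y-A|\le Ct|DA|(U)$, Hölder's inequality bounds the first term as required.

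Let $\Sigma=(\partial U)^{4t}$, so that $|\Sigma|\le Ct$. Since $w(x)=\int_0^1\nabla u(x+sy)\cdot y\,ds$, the second term is at most

$$C\int_\Sigma|\nabla u|^2\le Ct^{1-2/q}\|\nabla u\|_{L^q}^2.$$

Finally, the integral of $|\nabla w|^2$ over $U^t\cap\{\chi<1\}$ is at most $4\int_\Sigma|\nabla u|^2$. ∎

**Lemma 7 (finite elements).** For $A\in\mathcal M_h$,

$$\|\mathcal R_h(A)-P\mathcal N(A)\|\le C\big(h(1+TV(A))\big)^\kappa.$$

*Proof.* Fix $g\in Y$ of norm one. Since both operators are symmetric, it suffices to compare their quadratic forms at $g$.

First let $\pi=\mathrm{id}$. Extend $u=u_g^A$ so that $\|u\|_{W^{1,Q}(\mathbb R^N)}\le C$. Put $\tilde u=\varphi_h*u$ and $v=\Pi_h\tilde u$. For $x$ in a simplex $K$, the standard interpolation estimate gives

$$|\nabla v(x)-\nabla u(x)|\le|\nabla\tilde u(x)-\nabla u(x)|+Ch\sup_K|D^2\tilde u|.$$

Since $\int\nabla\varphi_h=0$, we may subtract the constant $\nabla u(x)$ inside the convolution $D^2\tilde u=\nabla\varphi_h*\nabla u$. Therefore

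$$|\nabla v(x)-\nabla u(x)|\le Ch^{-N}\int_{|y|\le2h}|\nabla u(x+y)-\nabla u(x)|\,dy.$$

Lemma 6 yields $\int_{\Omega_h}|\nabla(v-u)|^2\le C(h(1+TV(A)))^\kappa$. Also $\int_{\Omega_h\setminus\Omega}|\nabla u|^2\le Ch^\kappa$, because $|\Omega_h\setminus\Omega|\le Ch$. The variational characterizations of the two quadratic forms give

$$0\le\langle(\mathcal N(A)-\mathcal R_h(A))g,g\rangle\le\int_\Omega A\nabla(u-v)\cdot\nabla(u-v)+\int_{\Omega_h\setminus\Omega}A\nabla v\cdot\nabla v.$$

This proves the lemma for $\pi=\mathrm{id}$.

For general $\pi$, let $h_K=\operatorname{diam}K$. We have $|K\cap\partial\Omega|\le Ch_K^{N-1}$ and $|K|\ge ch_K^N$. So every $v\in X_h$ satisfies

$$\int_{\partial\Omega}|v\circ\pi-v|^2\le\sum_Kh_K^2\,|(\nabla v)_K|^2\,|K\cap\partial\Omega|\le Ch\int_{\Omega_h}|\nabla v|^2.$$

The number $\langle\mathcal R_h(A)g,g\rangle^{1/2}$ is the norm of the functional $v\mapsto\langle g,v\circ\pi\rangle$ with respect to the discrete energy norm. It is bounded by $C$ when $\pi=\mathrm{id}$, and introducing $\pi$ changes it by at most $Ch^{1/2}\le Ch^\kappa$. ∎

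**Lemma 8 (recovery).** Let $A\in\mathcal M$ with $TV(A)<\infty$, and let $h\le r\le1$. There is $A_{h,r}\in\mathcal M_h$ with

$$\|A_{h,r}-A\|_{L^1(\Omega)}\le Cr,\qquad TV_h(A_{h,r})\le C,$$

where $C$ depends on $A$ only through a bound for $TV(A)$. If $r\to0$ and $h/r\to0$, then $\limsup TV_h(A_{h,r})\le TV(A)$.

*Proof.* We mollify and interpolate, as in [R2]. Extend $A$ to $\mathbb R^N$ with $|DA|(\mathbb R^N)\le C$ and $|DA|(\partial\Omega)=0$ [AFP, Proposition 3.21]. Composing with the nearest-point projection onto the convex set $\mathcal K$ preserves both properties. So we may assume that the extension takes values in $\mathcal K$.

Let $A_r=\varphi_r*A$ and $A_{h,r}=\Pi_hA_r$, which lies in $\mathcal M_h$ by convexity. For $x\in K$ and $j=1,2$,

$$\sup_K|D^jA_r|\le Cr^{1-j-N}|DA|(B(x,2r)).$$

Integrating the pointwise interpolation estimates gives

$$\|A_{h,r}-A_r\|_{L^1(\Omega_h)}\le Ch,\qquad\|\nabla(A_{h,r}-A_r)\|_{L^1(\Omega_h)}\le Ch/r.$$

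Moreover $\|A_r-A\|_{L^1}\le Cr$ and $\int_{\Omega_h}|\nabla(A_r)_{ij}|\le|DA_{ij}|(\Omega^{2r})$. The last quantity is bounded and tends to $|DA_{ij}|(\Omega)$ as $r\to0$. ∎

## 4. Proof of Theorem 1

By (3.3) and Lemma 7, every $A\in\mathcal M_h$ satisfies

$$\Big|\,\|\mathcal R_h(A)-\mathcal D\|-\|P(\mathcal N(A)-\mathcal N(A_0))\|\,\Big|\le C\tau(1+TV(A))^\kappa. \tag{4.1}$$

Let $A\in S$ have finite variation. Since $Y\subset L^2_*(\Gamma)$, estimates (4.1) and (3.2) and Lemma 8 give

$$F(A_{h,r})\le C\,\frac{\tau^2+r^{2\kappa}}a+TV_h(A_{h,r}). \tag{4.2}$$

(a) Taking $A=A_0$ and $r=h$ shows $\min F\le C$. Now suppose $F(A)\le C$. Then $TV(A)\le C$, and (4.1) gives $\|P(\mathcal N(A)-\mathcal N(A_0))\|\le C\sqrt a$. By (3.4), $\rho(A,A_0)\le C\eta$.

(b) Suppose $F_n(A_n)$ is bounded. By the argument just given, $(A_n)$ is bounded in $BV$, hence precompact, and $\rho(A_n,A_0)\to0$. By (3.2), all its limit points lie in $S$. Lower semicontinuity of $TV$ then gives the $\Gamma$-liminf inequality.

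Since $\vartheta\le C$ and $\eta\to0$, we have $a\to0$. Choose $r$ by $r^{2\kappa}=\sqrt a\,h^\kappa$. As $h^\kappa/\sqrt a\to0$, we get $r\to0$, $h/r\to0$ and $r^{2\kappa}/a\to0$. By (4.2) and Lemma 8, $A_{h,r}$ is a recovery sequence for any $A\in S$ of finite variation.

This proves $\Gamma$-convergence. Together with precompactness, it implies convergence of the minimum values and shows that every limit point of almost minimizers lies in $\hat S$. ∎

## 5. Proof of Theorem 2(i)

We use the following case of the stability theorem of Faraco and Prats [FP, Theorem 1.6]; see also [CFR].

> Let $\mathcal B$ be a disc, $K\ge1$ and $2K<p<\infty$. Let $K^{-1}\le\sigma_1,\sigma_2\le K$ be equal to $1$ outside $\mathcal B$, with $\|\sigma_j(\cdot+y)-\sigma_j\|_{L^p}\le C_0|y|^{1/p}$ for all $y$. Suppose their Dirichlet-to-Neumann maps satisfy $\|\Lambda_1-\Lambda_2\|_{H^{1/2}\to H^{-1/2}}\le\epsilon\le1/2$. Then $\|\sigma_1-\sigma_2\|_{L^2}\le C|\log\epsilon|^{-b}$, with $b=b(K,p)>0$ and $C=C(K,p,C_0,\mathcal B)$.

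Theorem 1 controls only a weaker norm of the data, on $\partial\Omega$. We show that it controls the required norm on a larger disc.

Let $\sigma_1,\sigma_2$ be $A^*,A_0$, extended by $1$. Their variations on $\mathbb R^2$ are bounded by $C$, so the translation hypothesis holds. Take discs with $\Omega\Subset U\Subset\mathcal B$. Let $u_j$ solve $\operatorname{div}(\sigma_j\nabla u_j)=0$ in $\mathcal B$, with Dirichlet datum $f_j$ of unit $H^{1/2}$ norm.

By the interior Meyers estimate, $\|u_j\|_{W^{1,q}(U)}\le C$ for some $q>2$. Put $\alpha=\frac12-\frac1q$ and $J_j=\sigma_j\nabla u_j$. Apply Lemma 6 to an extension of $u_j|_U$. With Hölder's inequality this gives, for small $t$,

$$\|J_j(\cdot+y)-J_j\|_{L^2(\Omega)}\le Ct^\alpha\qquad(|y|\le t).$$

Thus $J_j^t=\varphi_t*J_j$ is smooth and divergence free near $\overline\Omega$, with $\|J_j^t-J_j\|_{L^2(\Omega)}\le Ct^\alpha$ and $|J_j^t|\le C/t$. Its normal trace $g_j$ lies in $L^2_*(\partial\Omega)$ and has norm at most $C/t$.

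Let $v_j=u^{\sigma_j}_{g_j}$. For all $w\in H^1(\Omega)$,

$$\int_\Omega\sigma_j\nabla(v_j-u_j)\cdot\nabla w=\int_\Omega(J_j^t-J_j)\cdot\nabla w,$$

so $\|\nabla(v_j-u_j)\|_{L^2(\Omega)}\le Ct^\alpha$. Alessandrini's identity, used in $\mathcal B$ and then in $\Omega$, gives

$$\begin{aligned}\langle(\Lambda_1-\Lambda_2)f_1,f_2\rangle&=\int_\Omega(\sigma_1-\sigma_2)\nabla u_1\cdot\nabla u_2\\&=\int_\Omega(\sigma_1-\sigma_2)\nabla v_1\cdot\nabla v_2+O(t^\alpha)\\&=\langle g_1,(\mathcal N(\sigma_2)-\mathcal N(\sigma_1))g_2\rangle+O(t^\alpha).\end{aligned}$$

By Theorem 1(a), $\|\Lambda_1-\Lambda_2\|\le C(\eta t^{-2}+t^\alpha)$. For small $\eta$, take $t=\eta^{1/3}$ and apply the quoted theorem. For $\eta$ bounded below the claim is trivial. ∎

## 6. Proof of Theorems 3 and 2(ii)

Theorem 2(ii) follows from Theorems 1(a) and 3, so we prove Theorem 3.

Combining monotonicity with localized potentials is an idea from [G, HU]. Quantifying Runge approximation by duality is an idea used in [RS]. We first show that $A-A_0$ is exponentially small outside $D$, at a rate that increases with the distance from $D$. We then use a *weighted* Runge approximation whose growth is matched to this decay. The matching is what gives the sharp exponent.

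Let $L$ be any large number with $\rho\le e^{-2L}$. If $\rho$ is not small there is nothing to prove. Constants may now depend on $D$ and $b$, but not on $A$ or $L$. Extend $A_0$ by $\lambda_{\rm out}I$ to $\mathbb R^N$, and put

$$d(x)=\operatorname{dist}(x,D),\qquad E_s=\{x\in\mathbb R^N:d(x)>s\},\qquad\|H\|_s=\|H\|_{L^2(E_s)}.$$

Choose $R$ so that $O=\{|x|>R\}$ has distance greater than $1+\operatorname{diam}\Omega$ from $\Omega$.

### 6.1 Comparison and duality

Let $\mathcal G$ be the closed subspace of $L^2(\mathbb R^N;\mathbb R^N)$ consisting of gradients of $H^1_{\rm loc}$ functions. For $f\in L^2(\mathbb R^N;\mathbb R^N)$ define $Tf\in\mathcal G$ by

$$\int A_0Tf\cdot H=\int f\cdot H\qquad(H\in\mathcal G).$$

The operator $T$ is bounded and self-adjoint on $L^2$.

Set $V=A-A_0$ where $A_0=\lambda_0I$, and $V=A_0-A$ where $A_0=\lambda_1I$. Then $V$ is positive semidefinite on $\Omega$.

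**Lemma 9.** Let $f\in L^2(O;\mathbb R^N)$ and $\nabla u=Tf$. Put $I_{\rm in}=\int_DV\nabla u\cdot\nabla u$ and $I_{\rm out}=\int_{\Omega\setminus D}V\nabla u\cdot\nabla u$. Then

$$I_{\rm out}\le C(I_{\rm in}+e^{-2L}\|f\|^2),\qquad I_{\rm in}\le C(I_{\rm out}+e^{-2L}\|f\|^2).$$

*Proof.* The function $u$ solves the $A_0$-equation in $B(0,R)$ and is harmonic near $\partial\Omega$. Up to a constant, $u|_\Omega=u_g^{A_0}$ with $\|g\|\le C\|f\|$.

Let $I_j$ be the integral of $V\nabla u\cdot\nabla u$ over $\Omega\cap\{A_0=\lambda_jI\}$. The left inequality of (3.1) gives $I_1-I_0\le\rho\|g\|^2$.

Since $A_0$ is scalar, $A$ and $V$ commute, and $\frac{\lambda_0}{\lambda_1}V\le A_0A^{-1}V\le\frac{\lambda_1}{\lambda_0}V$. So the right inequality of (3.1) gives

$$-\rho\|g\|^2\le\frac{\lambda_1}{\lambda_0}I_1-\frac{\lambda_0}{\lambda_1}I_0.\qquad∎$$

Let $0\le W\le1$ be a measurable weight on $\mathbb R^N$, and let $\ell>0$. Call $H$ a **$(W,\ell)$-field** if

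$$H=T(W\Phi)\ \text{ for some }\|\Phi\|_{L^2}\le1,\qquad\text{and}\qquad\|H\|_{L^2(O)}\le e^{-\ell}.$$

Every such field has $\|H\|_{L^2}\le C$.

**Lemma 10.** For every $G\in L^2(\mathbb R^N;\mathbb R^N)$ there is $f\in L^2(O;\mathbb R^N)$ with

$$\|W(TG-Tf)\|^2+e^{-2\ell}\|f\|^2\le\sup\Big\{\Big(\int H\cdot G\Big)^2:\ H\text{ is a }(W,\ell)\text{-field}\Big\}.$$

*Proof.* Let $f$ minimize the left side, with minimum $m$. We may assume $m>0$. Put $\Phi=WT(G-f)$ and $H=T(W\Phi)$. The Euler equation is $H=e^{-2\ell}f$ on $O$. Since $\|\Phi\|^2=\int H\cdot(G-f)$, it follows that $m=\int H\cdot G$.

Also $\|\Phi\|\le\sqrt m$ and $\|H\|_{L^2(O)}\le e^{-\ell}\sqrt m$. Hence $H/\sqrt m$ is a $(W,\ell)$-field whose pairing with $G$ equals $\sqrt m$. ∎

We use the following targets $G$. Let $\xi_1,\dots,\xi_N$ be the standard basis. Given $y$, $r$ and an index $i$, choose $j\ne i$ and a standard cutoff $\zeta$ that equals $1$ on $B(y,2r)$ and is supported in $B(y,3r)$. Put

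$$\phi=(x_i-y_i)\zeta,\qquad\tilde\phi=(x_j-y_j)\zeta,\qquad J=(\partial_j\tilde\phi)\,\xi_i-(\partial_i\tilde\phi)\,\xi_j.$$

Then $|\nabla\phi|+|J|\le C$, $\operatorname{div}J=0$, and $\nabla\phi=J=\xi_i$ on $B(y,2r)$. Since $J\perp\mathcal G$,

$$T(A_0\nabla\phi-\lambda J)=\nabla\phi\qquad\text{for every }\lambda\in\mathbb R. \tag{6.1}$$

### 6.2 Propagation of smallness

Let $H$ be a harmonic vector field. Expanding in homogeneous harmonic polynomials shows that the mean of $|H|^2$ over $B(x,r)$ is a log-convex function of $\log r$. This is the three-ball inequality.

Iterating it with radii $r/4,r/2,r$ gives the usual chain estimate (see [ARRV]). If a curve of length at most $C_0r$ joins $x$ to $x'$, and $H$ is harmonic in the open $r$-neighbourhood $U$ of the curve, then

$$|H(x)|\le Cr^{-N/2}\|H\|_{L^2(B(x',r/4))}^{\theta}\|H\|_{L^2(U)}^{1-\theta}. \tag{6.2}$$

Here $C$ and $\theta\in(0,1)$ depend only on $C_0$ and $N$.

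We need two geometric facts.

**(G1)** There are $l_0>0$ and $C_0\ge1$ with the following property. For each $y$ with $0<d(y)\le l_0$ there is a unit vector $n$ such that $d(y+ln)\ge d(y)+l/C_0$ for $0\le l\le l_0$.

To see this, take the vertical direction of a Lipschitz chart. The ball $B(y,d(y))$ lies above the graph, and so does its sum with a fixed vertical cone.

**(G2)** For each $s>0$ there is $s'\in(0,1)$ such that every point of $E_s\setminus O$ can be joined to $\{|x|=R+1\}$ by a curve in $E_{s'}$ of length at most $1/s'$.

This follows from compactness and the connectedness of $\mathbb R^N\setminus\overline D$.

**Lemma 11.** There are $0<\theta\le\mu\le1/2$ and $s_0\in(0,1)$ such that, for $s\le s_0$ and $H$ harmonic in $E_{\mu s/4}$,

$$\|H\|_{\mu s}\le Cs^{-N/2}\|H\|_s^\theta\,\|H\|_{\mu s/4}^{1-\theta}.$$

If $\partial D$ is $C^1$, one can take any $\mu\in(0,1/2]$ and $\theta=\mu/12$, with $C$ and $s_0$ depending on $\mu$.

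*Proof.* It suffices to bound $|H(y)|$ by the right side when $\mu s<d(y)\le s$. Decreasing $\theta$ only weakens the claim.

In the Lipschitz case take $\mu=1/2$. Apply (6.2) with $r=s/4$ to the segment from $y$ to $y+C_0sn$ given by (G1). Its $r$-neighbourhood lies in $E_{s/4}$, and the final ball lies in $E_s$.

In the $C^1$ case, let $y^*\in\partial D$ be a nearest point to $y$, and let $n$ be the outer normal there. Then $y=y^*+d(y)n$. For $s\le s_0(\mu)$,

$$\overline D\cap B(y^*,4s)\subset\{x:(x-y^*)\cdot n\le\mu s/4\}. \tag{6.3}$$

So $x_0=y^*+2sn$ satisfies $d(x_0)\ge2s-\mu s/4$. Consider the balls centred at $x_0$ with radii

$$r_1=s/2,\qquad r_2=2s-3\mu s/4,\qquad r_3=2s-\mu s/2.$$

The first lies in $E_s$, the second contains $B(y,\mu s/4)$, and the third lies in $E_{\mu s/4}$. The three-ball exponent is

$$\frac{\log(r_3/r_2)}{\log(r_3/r_1)}\ge\frac{\mu/8}{\log4}>\frac\mu{12}.$$

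The mean value inequality on $B(y,\mu s/4)$ completes the proof. ∎

Define $p\ge1$ by $\mu^p=\theta$, and put $k=4/\mu$. In the $C^1$ case,

$$p=1+\frac{\log12}{\log(1/\mu)}$$

can be made arbitrarily close to $1$. It therefore suffices to prove Theorem 3 for every $0<b<1/p$.

**Lemma 12.** There is $t_0>0$ with the following property. Let $t\le t_0$, and suppose $W\le\exp(-\ell d^p)$ on $E_t$. Then every $(W,\ell)$-field satisfies

$$\|H\|_{kt}\le Ct^{-C}\exp(-c\ell t^p).$$

*Proof.* Write $H=T(W\Phi)$. For $s\ge t$, let $H_s$ be the orthogonal projection of $\lambda_{\rm out}^{-1}W\Phi\mathbf 1_{E_s}$ onto $\mathcal G$. Then $\|H_s\|_{L^2}\le Ce^{-\ell s^p}$. The field $H-H_s$ has norm at most $C$. It is curl free and divergence free in $E_s$, hence harmonic there.

Put $s_j=\mu^js_0$ and $m_j=\|H\|_{s_j}$. Take $s'$ from (G2) with $s=s_0$, and let $t_0=\min(s'/2,s_0/4)$. Apply (6.2) with $r=s'/2$ to $H-H_{s'/2}$, along the curves of (G2). Since $\|H\|_{L^2(O)}\le e^{-\ell}$, this gives $m_0\le Ce^{-c\ell}$.

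As long as $s_{j+1}\ge4t$, apply Lemma 11 with $s=s_j$ to $H-H_{s_{j+1}/4}$. Note that $(s_{j+1}/4)^p=(\mu s_0/4)^p\theta^j$. After decreasing $c$ once, we obtain

$$m_{j+1}\le C_1t^{-N/2}\big(m_j+e^{-c\ell\theta^j}\big)^\theta,$$

with $C_1$ and $c$ independent of $j$.

Choose $K=Ct^{-N/(2-2\theta)}\ge1$ so large that $m_0\le Ke^{-c\ell}$ and $C_1t^{-N/2}(2K)^\theta\le K$. By induction, $m_j\le Ke^{-c\ell\theta^j}$ whenever $s_j\ge4t$. For the last such $j$ we have $s_j<kt$ and $\theta^j=(s_j/s_0)^p\ge t^p$. ∎

### 6.3 The error outside the inclusion

We claim that there is $c_1>0$ such that

$$\int_{\Omega\cap E_s}|V|\le Cs^{-C}\exp(-c_1Ls^p)\qquad(0<s\le\operatorname{diam}\Omega). \tag{6.4}$$

Fix $y\in\Omega\setminus\overline D$. Put

$$r=d(y)/8,\qquad W=\mathbf 1_{D\cup B(y,r)},\qquad\Sigma=\{x:2r\le|x-y|\le3r\}.$$

Let $H$ be a $(W,L)$-field. It is harmonic outside $\overline D\cup\overline B(y,r)$. We first show that

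$$|H(x)|\le Cd(y)^{-C}\exp(-cL\,d(y)^p)\qquad(x\in\Sigma). \tag{6.5}$$

*Case 1: $d(y)\le\min\{t_0/2,\ l_0/(2kC_0)\}$.* Lemma 12 applies with $t=2d(y)$ and bounds $\|H\|_{2kd(y)}$. Starting from $x$, move along the sphere $\partial B(y,|x-y|)$ to the ray $y+ln$ of (G1). Then follow the ray to $x'=y+2kC_0d(y)n$.

This curve has length at most $Cr$ and stays at distance at least $r$ from $\overline D\cup\overline B(y,r)$. Also $B(x',r/4)\subset E_{2kd(y)}$. So (6.2) gives (6.5).

*Case 2: $d(y)$ exceeds that threshold.* Join $y$ to $\{|x|=R+1\}$ by a curve from (G2). Starting from $x$, move along $\partial B(y,|x-y|)$ to the last point where that curve meets this sphere, and then follow the curve.

The resulting path has bounded length, and its distance from $\overline D\cup\overline B(y,r)$ is bounded below. By (6.2), $|H(x)|\le Ce^{-cL}$. This implies (6.5), since $d(y)\le\operatorname{diam}\Omega$.

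Now take $\phi,J$ as in (6.1) for these $y,r$, and let $G=A_0\nabla\phi-\lambda_{\rm out}J$. This field is bounded and supported in $\Sigma$, and $\nabla\phi=0$ on $D$. By Lemma 10 and (6.5), there is $\nabla u=Tf$ with

$$\|\nabla u\|^2_{L^2(D)}+\|\nabla u-\xi_i\|^2_{L^2(B(y,r))}+e^{-2L}\|f\|^2\le Cd(y)^{-C}\exp(-cL\,d(y)^p).$$

By Lemma 9, $I_{\rm out}$ obeys a bound of the same form. Since $V\ge0$,

$$\int_{\Omega\cap B(y,r)}V_{ii}\le2I_{\rm out}+C\|\nabla u-\xi_i\|^2_{L^2(B(y,r))}\le Cd(y)^{-C}\exp(-cL\,d(y)^p).$$

Sum over $i$ and use $|V|\le\operatorname{tr}V$. Then cover $\Omega\cap E_s$ by at most $Cs^{-N}$ balls of radius $s/8$ centred in that set. This proves (6.4), and with it the last assertion of Theorem 3.

### 6.4 The error inside the inclusion

Fix $0<b<1/p$ and put $t=L^{-b}$. For any fixed $C,c>0$, the quantity

$$t^{-C}\exp(-cLt^p)=L^{bC}\exp(-cL^{1-bp})$$

decays faster than every power of $t$ as $L\to\infty$. Since $D$ is Lipschitz, $|\{0<d\le t\}|\le Ct$. So (6.4) gives

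$$\int_{\Omega\setminus D}|V|\le Ct. \tag{6.6}$$

Let $\ell=c_2L$, where $c_2=\min\{1,c_1/(4\cdot3^p)\}$. Define

$$W=1\ \text{ on }\{d\le t\},\qquad W=\exp(-\ell d^p)\ \text{ on }E_t.$$

Take $\phi,J$ as in (6.1) for a fixed ball $B(y,2r)\supset\Omega$, and let $G=A_0\nabla\phi-\lambda_{\rm in}J$. This field is bounded, has fixed compact support, and vanishes on $D$. By Lemma 12, every $(W,\ell)$-field satisfies

$$\Big|\int H\cdot G\Big|\le C\|H\|_{kt}+C|\{0<d\le kt\}|^{1/2}\le Ct^{1/2}.$$

Since $\ell\le L$, Lemma 10 provides $\nabla u=Tf$ with

$$\|W(\nabla u-\nabla\phi)\|^2+e^{-2L}\|f\|^2\le Ct. \tag{6.7}$$

In particular $\|W\nabla u\|\le C$.

We now estimate $I_{\rm out}$. On $\Omega\cap\{0<d\le t\}$ we have $W=1$ and $\nabla\phi=\xi_i$. By (6.7), this strip contributes at most $Ct$.

Next let $s=2^jt$ with $j\ge0$, and let $x\in\Omega$ satisfy $s<d(x)\le2s$. On $B(x,s)$ the function $u$ is harmonic and $W\ge\exp(-\ell(3s)^p)$. By the mean value inequality and the choice of $c_2$,

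$$|\nabla u(x)|^2\le Cs^{-N}\exp(2\ell(3s)^p)\le Cs^{-N}\exp(c_1Ls^p/2).$$

Combining this with (6.4),

$$\int_{\Omega\cap\{s<d\le2s\}}V\nabla u\cdot\nabla u\le Ct^{-C}\exp(-c_1Lt^p/2).$$

There are $O(\log(1/t))$ such layers. Hence $I_{\rm out}\le Ct$.

Lemma 9 and (6.7) now give $I_{\rm in}\le Ct$. Using (6.7) on $D$,

$$\int_DV_{ii}\le2I_{\rm in}+C\|\nabla u-\xi_i\|_{L^2(D)}^2\le Ct.$$

Summing over $i$ and adding (6.6) gives $\|A-A_0\|_{L^1}\le CL^{-b}$. Take $L=\frac12|\log\rho|$, or let $L\to\infty$ if $\rho=0$. ∎

## 7. Proof of Theorem 4

**Uniformity.** The constants in Section 6 depend on $D$ only through $\operatorname{dist}(D,\partial\Omega)$, its Lipschitz charts, (G2), and the scale below which (6.3) holds. For small $\beta$ the first three are uniform on $\mathcal C_\beta$; for (G2), use radial rays.

Given $b<1$, fix $\mu$ with $bp<1$. On $\mathcal C_\beta$, the normal to $\partial D$ oscillates by at most $C(\beta+s)$ on boundary balls of radius $4s$. So (6.3) holds uniformly when $\beta$ and $s_0$ are small multiples of $\mu$. Finally, $TV(A_0)$ is bounded on $\mathcal C_\beta$, so Theorem 1(a) is uniform as well.

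**Lower bound.** We use fast angular oscillations, in the spirit of [Ma, DCR]. Let $\alpha$ be the polar angle in the $(x_1,x_2)$-plane, and let $\mathsf R_t$ be the rotation by angle $t$ in that plane. Fix a smooth nonzero function $\chi\ge0$ on $\mathbb S^{N-1}$ that is invariant under all $\mathsf R_t$ and vanishes near $\{\omega_1=\omega_2=0\}$.

For a small $c_0>0$ and every integer $n\ge1$, the functions

$$\psi^\pm=\pm c_0n^{-1}\chi\cos n\alpha$$

define conductivities $A^\pm\in\mathcal C_\beta$ with the same background value. They satisfy

$$\|A^+-A^-\|_{L^1}\ge c/n. \tag{7.1}$$

Both are invariant under $\mathsf R_{2\pi/n}$, and $\mathsf R_{\pi/n}$ exchanges them.

Let $\Lambda^\pm$ and $\Lambda^0$ be the Dirichlet-to-Neumann maps of $A^\pm$ and $\lambda_{\rm out}I$ on $\mathcal B=B(0,2r_0)$. Split a harmonic function $w\in H^1(\mathcal B)$ as $w=w_1+w_2$, where $w_1$ collects the homogeneous terms of degree less than $n/2$.

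The function

$$t\mapsto\langle\Lambda^+(w_1\circ\mathsf R_t),w_1\circ\mathsf R_t\rangle$$

is a trigonometric polynomial of degree less than $n$, and it has period $2\pi/n$. It is therefore constant. Comparing $t=0$ and $t=\pi/n$ gives $\langle(\Lambda^+-\Lambda^-)w_1,w_1\rangle=0$.

By orthogonality of spherical harmonics,

$$\|\nabla w_2\|_{L^2(B(0,3r_0/2))}\le q_n\|\nabla w\|_{L^2(\mathcal B)},\qquad q_n=(3/4)^{n/2}.$$

Both inclusions lie in $B(0,3r_0/2)$. For harmonic $w'\in H^1(\mathcal B)$, Alessandrini's identity thus gives

$$|\langle(\Lambda^\pm-\Lambda^0)w_2,w'\rangle|\le Cq_n\|\nabla w\|\,\|\nabla w'\|.$$

Taking $w'=2w_1+w_2$, we conclude that

$$|\langle(\Lambda^+-\Lambda^-)w,w\rangle|\le Cq_n\|\nabla w\|^2\le Cq_n\langle\Lambda^\pm w,w\rangle.$$

In (2.2), optimize first over the values of $v$ inside $\mathcal B$, and then over scalar multiples of $v$. This gives

$$\langle\mathcal R(A^\pm)g,g\rangle=\sup_v\frac{\langle g,v\rangle^2}{\lambda_{\rm out}\int_{\Omega\setminus\mathcal B}|\nabla v|^2+\langle\Lambda^\pm v,v\rangle+Z(v)},$$

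where $v$ runs over the nonconstant functions in $H^1(\Omega\setminus\overline{\mathcal B})$. The two denominators agree up to a factor $1+Cq_n$. Also $\|\mathcal R(A^\pm)\|\le\|\mathcal N(A^\pm)\|\le C$. Hence

$$\|\mathcal R(A^+)-\mathcal R(A^-)\|\le Cq_n,$$

uniformly over all electrode systems.

Choose $n\le C|\log\nu|$ so that this bound is at most $\nu$. Then $\mathcal D=\mathcal R(A^+)$ is admissible data for both $A^+$ and $A^-$. By (7.1), $\Psi(\mathcal D)$ is at distance at least $c/(2n)$ from one of them. ∎
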